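\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CR}{\mathcal C}
\newcommand{\MR}{\mathcal M}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\nm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Stability of the Caffarelli--Kohn--Nirenberg inequality]{A short proof of the lower bound for the Caffarelli--Kohn--Nirenberg stability constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wei proved that, for fixed subcritical weights in the non-degenerate range, the stability constant $c_{d,a,b}$ of the Caffarelli--Kohn--Nirenberg inequality is at least $\beta_{a,b}/d$. We give a short proof of this theorem in the stronger form
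\[
 c_{d,a,b}\ge\frac{q-2}{500\,q^4}\left(1-\frac{\La}{\La_{FS}}\right),
\]
where $q$ is the Lebesgue exponent, $\La=(\frac{d-2}2-a)^2$, and $\La_{FS}$ is the Felli--Schneider threshold. The bound holds for all non-degenerate parameters. For $d\ge3$ it is optimal up to a universal factor, and on the critical line $a=b>0$ it gives the order $d^{-2}$. The proof has two steps. Averaging over spheres reduces the problem to the real line. There, an exact formula for the deficit in mass coordinates gives the estimate directly. No local analysis, rearrangement or compactness argument is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The Caffarelli--Kohn--Nirenberg (CKN) inequalities \cite{CKN} are weighted Sobolev inequalities that are invariant under rotations and dilations. In the interior of the region where their optimizers are radial, the deficit controls the squared distance to the optimizers. Li and Wei \cite{LW} recently determined how the constant in this estimate decays with the dimension, by adapting the corresponding proof for the Sobolev inequality. We show that the weighted problem has a much shorter solution. The reason is that its deficit controls the angular part of the energy, which the Sobolev deficit does not.

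\subsection{The inequality and its optimizers}
Let $d\ge2$, $a<a_c:=(d-2)/2$ and $a\le b<a+1$, with $b>a$ if $d=2$. The CKN inequality states that
\begin{equation}\label{eq:ckn}
 \int_{\R^d}|x|^{-2a}|\nabla f|^2\rd x\ge S_{d,a,b}\left(\int_{\R^d}|x|^{-bq}|f|^q\rd x\right)^{2/q},
 \qquad q:=\frac{2d}{d-2(1+a-b)}.
\end{equation}
Here $S_{d,a,b}$ denotes the best constant. The function $f$ is real-valued and lies in $D_a^{1,2}(\R^d)$, the completion of $C_c^\infty(\R^d\setminus\{0\})$ in the norm whose square is the left side. Put
\[
 \La:=(a_c-a)^2,\qquad \La_{FS}:=\frac{4(d-1)}{q^2-4},\qquad
 b_{FS}(a):=a-a_c+\frac{d\sqrt\La}{2\sqrt{\La+d-1}}.
\]
The parameters are called \emph{non-degenerate} if $\La<\La_{FS}$. Solving for $b$, this means that $b>b_{FS}(a)$ when $a<0$, and that $(a,b)\ne(0,0)$ when $a\ge0$.

Catrina and Wang \cite{CW} proved that optimizers exist for $a<b<a+1$. Felli and Schneider \cite{FS} showed that they are not radial if $\La>\La_{FS}$, and Dolbeault, Esteban and Loss \cite{DEL} showed that they are radial if $\La\le\La_{FS}$. For non-degenerate parameters the set $\MR_{a,b}$ of optimizers consists of the real multiples of the dilates of
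\[
 \bigl(1+|x|^{(q-2)\sqrt\La}\bigr)^{-2/(q-2)}.
\]

\subsection{Stability and its dependence on the dimension}
Let $D_{d,a,b}(f)$ be the difference between the two sides of \eqref{eq:ckn}. The stability constant is
\[
 c_{d,a,b}:=\inf_{f\in D_a^{1,2}(\R^d)\setminus\MR_{a,b}}\frac{D_{d,a,b}(f)}{\dist_{D_a^{1,2}}(f,\MR_{a,b})^2}.
\]
Bianchi and Egnell \cite{BE} proved that the analogous constant for the Sobolev inequality is positive, and Wei and Wu \cite{WW22,WW24} proved that $c_{d,a,b}>0$ for non-degenerate parameters. These proofs use compactness and give no lower bound. On the curve $b=b_{FS}(a)$, $a<0$, quadratic stability fails and is replaced by the quartic estimate of Frank and Peteranderl \cite{FP}.

Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} obtained an explicit lower bound of the optimal order $1/d$ for the Sobolev constant, and Zhou and Zou \cite{ZZ} extended it to $L^p$ gradients. For the CKN inequality, Li and Wei \cite{LW} found the order $d^{-1}$ for fixed $a<b<a+1$, the order $d^{-2}$ for fixed $a=b>0$, and the order $d^{-3}$ for the quartic constant.

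\subsection{Main results}
Our aim is a new proof of the following result, which is \cite[Theorem 1.1]{LW}.

\begin{theorem}\label{thm:main}
Let $a<b<a+1$. There is an explicit $\beta_{a,b}>0$, which depends on $a$ and $b$ alone, such that
\[
 c_{d,a,b}\ge\frac{\beta_{a,b}}d
\]
in every dimension $d\ge2$ for which either $a<0$ and $b>b_{FS}(a)$, or $0\le a<a_c$.
\end{theorem}

The constant is given in \eqref{eq:beta}. For $b\ge0$ it equals $(1+a-b)(b-a)^5/2000$. We deduce Theorem \ref{thm:main} from an estimate in which the weights need not be fixed.

\begin{theorem}\label{thm:uniform}
For all non-degenerate parameters,
\begin{equation}\label{eq:uniform}
 c_{d,a,b}\ge\frac{q-2}{500\,q^4}\,\ve,\qquad\text{where}\quad \ve:=1-\frac\La{\La_{FS}}\in(0,1).
\end{equation}
\end{theorem}

In the other direction, $c_{d,a,b}\le4\ve(q-2)/q$; see Section \ref{sec:critical}. For $d\ge3$ we have $q\le6$, so \eqref{eq:uniform} determines $c_{d,a,b}$ up to a universal factor, even near the boundary of the non-degenerate range. It also recovers the order $d^{-2}$ in \cite[Theorem 1.2]{LW}, with a different constant and without the use of Sobolev stability.

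\begin{corollary}\label{cor:critical}
If $a>0$ and $d>2+2a$, then $c_{d,a,a}\ge a/(27000\,d^2)$.
\end{corollary}

The quartic estimate on the Felli--Schneider curve is not treated here.

\subsection{Comparison with earlier work and strategy of proof}
The proof of Theorem \ref{thm:main} in \cite{LW} follows the local-to-global scheme of \cite{DEFFL}. Its local part uses the spectrum of the linearized operator, fourth moments of the eigenfunctions, and a three-level decomposition of the perturbation. Its global part uses continuous Steiner symmetrization, an inverse iteration, and a splitting into positive and negative parts. We use none of these. Our only non-elementary input is the sharp inequality itself, from \cite{DEL}, on which \cite{LW} also relies.

\medskip
\noindent\textbf{Reduction to one variable.}
The sharp inequality at $\La=\La_{FS}$ shows that the deficit is at least $\ve$ times the angular energy. Li and Wei use this splitting on the critical line, where the threshold inequality is Sobolev's. We combine it with the $2$-uniform smoothness of $L^q$ \cite{BCL}, in the conditional form used by Rio \cite{Rio}, and with a rescaling of the radial variable. It follows that replacing a function by its spherical average increases the deficit by at most the factor $q^2/\ve$.

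\medskip
\noindent\textbf{The one-dimensional estimate.}
For radial functions, \eqref{eq:ckn} is the radial Sobolev inequality in the real dimension $2q/(q-2)$; see \cite{DELL}. Fathi and Violo \cite{FV} observe that the method of \cite{DEFFL} does not adapt directly to non-integer dimensions. We instead compare a function with the optimizer at points that cut off equal $L^q$ mass. In these coordinates the energy is strictly convex, and the deficit is an integral of nonnegative terms.

Transport proofs of sharp Sobolev inequalities go back to \cite{CNV}, and radial transport is one step of the stability proofs in \cite{CFMP,ZZ}. The convexity of first-order energies in mass coordinates was observed by Carrillo and Slep\v cev \cite{CS}. The entropy computation in Lemma \ref{lem:hellinger} is modeled on Talagrand's \cite{Tal}, and Section \ref{sec:completion} uses a signed variant of Aldaz's refinement of Young's inequality \cite{Ald}. What we add is the identity \eqref{eq:identity} together with a truncation of the transport map, which give the sharp exponent and the sharp order in $q-2$ at once.

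\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:cylinder} fixes the notation on the cylinder and proves a Hardy inequality. Section \ref{sec:line} contains the one-dimensional estimate. Section \ref{sec:global} reduces the general case to it and proves Theorems \ref{thm:uniform} and \ref{thm:main}. The critical line and the upper bound are discussed in Section \ref{sec:critical}.

\section{The cylinder formulation}\label{sec:cylinder}

\subsection{The sharp inequality on the cylinder}
From now on the parameters are non-degenerate. Let $\CR:=\R\times\Sp^{d-1}$ carry the measure $\mathrm dt\rd\om$, where $\mathrm d\om$ is the uniform \emph{probability} measure. A function of $t$ alone then has the same $L^p$ norms on $\CR$ and on $\R$. Define
\[
 k:=\frac{q-2}2,\qquad V(t):=C_q\cosh(kt)^{-1/k},\qquad \MR:=\{cV(\cdot-\tau):c,\tau\in\R\},
\]
where $C_q>0$ is chosen so that $\nm V_q=1$. With $S:=\frac q2C_q^{2-q}$, which depends only on $q$, differentiation gives
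\begin{equation}\label{eq:V}
 V'=-V\tanh(kt),\qquad V'^2=V^2-\frac{2S}qV^q,\qquad V''=V-SV^{q-1}.
\end{equation}
For $u\in H^1(\CR)$ set
\[
 A(u):=\La^{-1}\nm{\nabla_\om u}_2^2,\qquad E(u):=\nm{\pa_tu}_2^2+\nm u_2^2+A(u),\qquad D(u):=E(u)-S\nm u_q^2,
\]
and let $\dist$ be the distance in the norm $E^{1/2}$. By \eqref{eq:V}, $E(V)=S$ and $D(V)=0$.

The Emden--Fowler substitution $u(t,\om)=e^tf(e^{t/\sqrt\La}\om)$ maps $D_a^{1,2}(\R^d)$ onto $H^1(\CR)$ and $\MR_{a,b}$ onto $\MR$. It turns the two integrals in \eqref{eq:ckn} into constant multiples of $E(u)$ and $\nm u_q^q$. Since both deficits vanish on the optimizers,
\[
 c_{d,a,b}=\inf_{u\in H^1(\CR)\setminus\MR}\frac{D(u)}{\dist(u,\MR)^2}.
\]

We use the sharp inequality \eqref{eq:ckn} for the weights that have the same $d$ and $q$ but satisfy $\La=\La_{FS}$. In the present notation it reads as follows.

\begin{theorem}[Dolbeault, Esteban and Loss \cite{DEL}]\label{thm:DEL}
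Let $d\ge2$ and $2<q<\infty$, with $q\le2d/(d-2)$ if $d\ge3$. Every $u\in H^1(\CR)$ satisfies
\[
 S\nm u_q^2\le\nm{\pa_tu}_2^2+\nm u_2^2+\La_{FS}^{-1}\nm{\nabla_\om u}_2^2 .
\]
\end{theorem}

The endpoint $q=2d/(d-2)$ is the sharp Sobolev inequality of Aubin and Talenti \cite{Aub,Tale}. Since $\La^{-1}-\La_{FS}^{-1}=\ve\La^{-1}$, Theorem \ref{thm:DEL} says exactly that
\begin{equation}\label{eq:angular}
 D(u)\ge\ve A(u)\ge0\qquad\text{for all }u\in H^1(\CR).
\end{equation}

\subsection{A Hardy inequality}
Let $\mu$ be the probability measure $V(s)^q\rd s$ on $\R$, and put
\[
 P:=\frac4{q^2-4}.
\]

\begin{lemma}\label{lem:hardy}
If $\psi$ is locally absolutely continuous on $\R$ and $\psi(0)=0$, then
\[
 \int\psi^2\rd\mu\le P\int\psi'^2\rd\mu.
\]
\end{lemma}
\begin{proof}
Let $\phi(s):=\sinh(ks)$. The function $V^q\phi'$ is a multiple of $\cosh(ks)^{1-q/k}$. It tends to zero at infinity, and
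\[
 -(V^q\phi')'=k(q-k)V^q\phi=P^{-1}V^q\phi.
\]
For $s>0$, the Cauchy--Schwarz inequality gives $\psi(s)^2\le\phi(s)\int_0^s\psi'^2/\phi'$. Hence
\[
 \int_0^\infty\psi^2\rd\mu\le\int_0^\infty\frac{\psi'(x)^2}{\phi'(x)}\left(\int_x^\infty V^q\phi\rd s\right)\mathrm dx=P\int_0^\infty\psi'^2\rd\mu.
\]
The negative half-line is treated in the same way.
\end{proof}

\section{Functions of the axial variable}\label{sec:line}

In this section all functions depend on $t$ alone, so that $E(v)=\int_\R(v'^2+v^2)\rd t$ and the dimension plays no role.

\begin{theorem}\label{thm:line}
For every $q>2$ and every $v\in H^1(\R)$,
\[
 D(v)\ge\frac{q-2}{500\,q^2}\dist(v,\MR)^2.
\]
\end{theorem}

Both sides are continuous on $H^1(\R)$. We may therefore assume that $v$ is continuous and piecewise $C^1$, has finitely many zeros, and is a nonzero multiple of $e^{-|t|}$ near each of $\pm\infty$. To see that such functions are dense, take a compactly supported piecewise affine function, perturb its nodal values so that none is zero, and attach exponential tails. By homogeneity we also assume that $\nm v_q=1$.

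\subsection{The deficit in mass coordinates}
Define an increasing homeomorphism $T$ of $\R$ by
\[
 \int_{-\infty}^{T(s)}|v|^q\rd t=\int_{-\infty}^sV^q\rd t.
\]
After translating $v$ we have $T(0)=0$. Introduce the continuous function
\[
 r(s):=\left(\frac{|v(T(s))|}{V(s)}\right)^{(q+2)/2}.
\]
Outside a finite set, $T$ and $r$ are $C^1$ and
\begin{equation}\label{eq:jacobian}
 |v(T)|^q\,T'=V^q,\qquad\text{that is,}\qquad T'=r^{-2q/(q+2)}.
\end{equation}

\begin{lemma}\label{lem:identity}
The function $r$ is bounded and locally absolutely continuous, and
\[
 \int\bigl[(r-1)^2+Pr'^2\bigr]\rd\mu\le\frac{q(q+2)}{2S(q-2)}\,D(v).
\]
\end{lemma}
\begin{proof}
For large $s$ the definition of $T$ gives $|v(T(s))|^q=q\int_s^\infty V^q$. This equals $(1+o(1))V(s)^q$, because $V'/V\to-1$. Thus $r\to1$ at $+\infty$, and likewise at $-\infty$. So $r$ is bounded.

Put $\gamma:=(q-2)/(q+2)$. We differentiate $V^{(q+2)/2}r=|v(T)|^{(q+2)/2}$ and use \eqref{eq:jacobian} to obtain
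\[
 |v|'(T)\sqrt{T'}=V'r+\frac2{q+2}Vr',\qquad v(T)^2\,T'=V^2r^{-2\gamma}.
\]
The substitution $t=T(s)$ now yields
\[
 E(v)=\int_\R\left[\Bigl(V'r+\frac2{q+2}Vr'\Bigr)^2+V^2r^{-2\gamma}\right]\mathrm ds.
\]
In particular $Vr'\in L^2(\R)$, and so $r$ is locally absolutely continuous. Expand the square and integrate the mixed term $\frac2{q+2}VV'(r^2)'$ by parts. There are no boundary terms, since $r$ is bounded. By \eqref{eq:V}, the resulting coefficient of $r^2$ is
\[
 V'^2-\frac2{q+2}(VV')'=\frac{qV'^2-2VV''}{q+2}=\gamma V^2.
\]
Integrating this relation also shows that $S=E(V)=(\gamma+1)\int V^2$. As $4/(q+2)^2=\gamma P$, we arrive at
\begin{equation}\label{eq:identity}
 D(v)=E(v)-S=\int_\R V^2\bigl[\gamma Pr'^2+\gamma(r^2-1)+r^{-2\gamma}-1\bigr]\rd s.
\end{equation}
By convexity, $r^{-2\gamma}-1\ge-2\gamma(r-1)$. The bracket is therefore at least $\gamma[Pr'^2+(r-1)^2]$. Finally, $V^2\ge(2S/q)V^q$ by the second equation in \eqref{eq:V}.
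\end{proof}

\subsection{Truncation of the transport map}
The derivative $T'$ is large where $r$ is small, so we stop the map when $r$ first drops to $1/2$. Let $J$ be the connected component of $\{r>1/2\}$ that contains $0$, with $J:=\emptyset$ if $r(0)\le1/2$. Let $\pi(s)$ be the point of the closed interval $\overline J\cup\{0\}$ nearest to $s$. Set
\[
 \eta:=\int_J(r-1)^2\rd\mu+\frac14\,\mu(\R\setminus J).
\]

\begin{lemma}\label{lem:truncation}
We have $\displaystyle\eta\le\frac{q(q+2)}{S(q-2)}\,D(v)$.
\end{lemma}
\begin{proof}
The function $r\circ\pi$ equals $r$ on $J$ and is at most $1/2$ outside $J$. The difference $r-r\circ\pi$ vanishes at $0$ and has derivative $r'\mathbf 1_{\R\setminus J}$. Lemma \ref{lem:hardy} therefore gives
\[
 \eta\le\int(r\circ\pi-1)^2\rd\mu\le2\int\bigl[(r-1)^2+(r-r\circ\pi)^2\bigr]\rd\mu\le2\int\bigl[(r-1)^2+Pr'^2\bigr]\rd\mu.
\]
Now apply Lemma \ref{lem:identity}.
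\end{proof}

Next we show that $\eta$ controls a signed Hellinger distance. Write
\[
 [x]:=|x|^{q/2}\sgn x,\qquad H(v,w):=\bigl\|[v]-[w]\bigr\|_2\qquad(v,w\in L^q(\R)).
\]
Since $v$ has no zero on the interval $T(J)$, we may assume that $v>0$ there. Replacing $v$ by $-v$ does not affect $T$, $r$, or either side of Theorem \ref{thm:line}.

\begin{lemma}\label{lem:hellinger}
We have $H(v,V)^2\le61\,\eta$.
\end{lemma}
\begin{proof}
Let $\psi:=T\circ\pi-\pi$. Then $\psi(0)=0$ and $\psi'=(T'-1)\mathbf 1_J$. The map $s\mapsto s+\psi(s)$ agrees with $T$ on $J$. By \eqref{eq:jacobian} and the boundedness of $r$, it is an increasing bi-Lipschitz bijection of $\R$. Define $w>0$ by
\[
 w(s+\psi(s))^q\,(1+\psi'(s))=V(s)^q.
\]
Then $\nm w_q=1$ and $w=v$ on $T(J)$. Outside $T(J)$, both $w^q$ and $|v|^q$ have mass $\mu(\R\setminus J)$. Hence
\begin{equation}\label{eq:tails}
 H(v,w)^2\le4\mu(\R\setminus J).
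\end{equation}

To compare $w$ with $V$, put $\Phi:=-q\log V$ and $Z:=\Phi(s+\psi)-\Phi(s)-\log(1+\psi')$. The substitution $t=s+\psi(s)$ gives
\[
 H(w,V)^2=2-2\int_\R(wV)^{q/2}\rd t=\int\bigl(2-2e^{-Z/2}\bigr)\rd\mu\le\int Z\rd\mu.
\]
Since $\Phi'=q\tanh(ks)$, we have $\Phi''\le qk$, and so
\[
 \Phi(s+\psi)-\Phi(s)\le\Phi'\psi+\tfrac12qk\,\psi^2.
\]
Integration by parts gives $\int\Phi'\psi\rd\mu=\int\psi'\rd\mu$. Moreover $\frac12qkP=q/(q+2)<1$. By Lemma \ref{lem:hardy},
\[
 H(w,V)^2\le\int\bigl[\psi'-\log(1+\psi')+\psi'^2\bigr]\rd\mu=\int_JG(T')\rd\mu,
\]
where $G(x):=x-1-\log x+(x-1)^2$. This function decreases on $(0,1]$ and increases on $[1,\infty)$, and $T'$ lies between $1$ and $r^{-2}$ by \eqref{eq:jacobian}. Using $\log r^2\le r^2-1$ and $r>1/2$, we find on $J$ that
\[
 G(T')\le G(r^{-2})\le(r-r^{-1})^2+(1-r^{-2})^2=(r-1)^2(1+r^{-1})^2(1+r^{-2})\le45(r-1)^2.
\]
Together with \eqref{eq:tails}, the triangle inequality and the Cauchy--Schwarz inequality, this yields
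\[
 H(v,V)\le4\left(\frac14\mu(\R\setminus J)\right)^{1/2}+\sqrt{45}\left(\int_J(r-1)^2\rd\mu\right)^{1/2}\le\sqrt{61\,\eta}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}
\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $Y(x):=\frac1q|x|^q+\frac{q-1}q$. We claim that
\begin{equation}\label{eq:young}
 Y(x)-x\le2\bigl(1-[x]\bigr)^2\qquad\text{for all }x\in\R.
\end{equation}
For $x<0$ this follows from $|x|\le Y(x)\le1+|x|^q\le(1-[x])^2$. For $x\ge0$, Young's inequality gives $x^{q-1}\le1+x^q-Y(x)$, and therefore
\[
 Y(x)-x\le1+x^q-(x+x^{q-1})\le(1-x^{q/2})^2.
\]

Apply \eqref{eq:young} with $x=v/V$ and integrate against $\mu$. Since $\nm v_q=1$, the result is
\[
 1-\int_\R vV^{q-1}\rd t\le2H(v,V)^2.
\]
We have $E(v)=D(v)+S$ and $-V''+V=SV^{q-1}$. Expanding the energy, we obtain
\[
 E(v-V)=D(v)+2S\left(1-\int_\R vV^{q-1}\rd t\right)\le D(v)+4S\,H(v,V)^2.
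\]
Lemmas \ref{lem:hellinger} and \ref{lem:truncation}, with $q+2\le2q$, now give
\[
 \dist(v,\MR)^2\le E(v-V)\le\left(1+244\,\frac{q(q+2)}{q-2}\right)D(v)\le\frac{500\,q^2}{q-2}\,D(v).\qedhere
\]
\end{proof}

\section{From axial to global stability}\label{sec:global}

\subsection{The deficit of the spherical average}
For $u\in H^1(\CR)$ write
\[
 \bar u(t):=\int_{\Sp^{d-1}}u(t,\om)\rd\om,\qquad h:=u-\bar u.
\]
Then $\bar u\in H^1(\R)$, and $h$ is orthogonal to every function of $t$ alone in the inner product associated with $E$. Consequently,
\begin{equation}\label{eq:pythagoras}
 E(u)=E(\bar u)+E(h),\qquad\dist(u,\MR)^2=\dist(\bar u,\MR)^2+E(h).
\end{equation}
For the $L^q$ norm we have the following known substitute; compare \cite{Rio}.

\begin{lemma}\label{lem:smooth}
We have $\nm u_q^2\le\nm{\bar u}_q^2+(q-1)\nm h_q^2$.
\end{lemma}
\begin{proof}
This is clear if $\bar u=0$. Otherwise $N(\sigma):=\nm{\bar u+\sigma h}_q^q$ is a positive $C^2$ function of $\sigma$. Since $h$ has zero spherical mean, $N'(0)=q\int|\bar u|^{q-2}\bar uh=0$. By the concavity of $x^{2/q}$ and H\"older's inequality,
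\[
 (N^{2/q})''\le\frac2qN^{2/q-1}N''=2(q-1)N^{2/q-1}\int_\CR|\bar u+\sigma h|^{q-2}h^2\le2(q-1)\nm h_q^2.
\]
Taylor's formula on $[0,1]$ gives the claim.
\end{proof}

\begin{proposition}\label{prop:average}
For every $u\in H^1(\CR)$,
\[
 D(\bar u)+\frac{q-2}{q^2}\,E(h)\le\frac{q^2}\ve\,D(u).
\]
\end{proposition}
\begin{proof}
Put $X:=\nm h_2^2+A(h)$, so that $E(h)=\nm{\pa_th}_2^2+X$, and note that $A(h)=A(u)$. The first nonzero eigenvalue of $-\Delta_\om$ is $d-1$, and $\La<\La_{FS}$. Hence
\[
 \nm h_2^2\le\frac\La{d-1}A(u)\le\frac4{q^2-4}A(u).
\]
By \eqref{eq:angular},
\begin{equation}\label{eq:X}
 X\le\frac{q^2}{q^2-4}A(u)\le\frac{q^2}{(q^2-4)\ve}\,D(u).
\end{equation}

Next apply the inequality $D\ge0$ to the stretched function $h(t/q,\om)$. This gives
\[
 S\nm h_q^2\le q^{-1-2/q}\nm{\pa_th}_2^2+q^{1-2/q}X\le\frac1q\nm{\pa_th}_2^2+(q-1)X,
\]
because $q^{1-2/q}\le(1-\frac2q)q+\frac2q\le q-1$ by the arithmetic--geometric mean inequality. Combining this with \eqref{eq:pythagoras} and Lemma \ref{lem:smooth}, we get
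\[
 D(u)\ge D(\bar u)+E(h)-(q-1)S\nm h_q^2\ge D(\bar u)+\frac1q\nm{\pa_th}_2^2-q(q-2)X.
\]
The factor $q-2$ in the last term cancels the one in the denominator of \eqref{eq:X}:
\[
 \begin{aligned}
 D(\bar u)+\frac1q\nm{\pa_th}_2^2+(q-2)X&\le D(u)+(q+1)(q-2)X\\
 &\le\left(1+\frac{q^2(q+1)}{(q+2)\ve}\right)D(u)\le\frac{q^2}\ve\,D(u).
 \end{aligned}
\]
In the last step we used $\ve\le1\le q^2/(q+2)$. It remains to note that $(q-2)/q^2\le\min\{1/q,\,q-2\}$.
\end{proof}

\subsection{The global estimate and the dimensional bound}
\begin{proof}[Proof of Theorem \ref{thm:uniform}]
By \eqref{eq:pythagoras}, Theorem \ref{thm:line} applied to $\bar u$, and Proposition \ref{prop:average},
\[
 \frac{q-2}{500\,q^2}\dist(u,\MR)^2\le D(\bar u)+\frac{q-2}{500\,q^2}E(h)\le\frac{q^2}\ve\,D(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa:=1+a-b\in(0,1)$. Since $d\ge2$,
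\[
 \frac{q-2}q=\frac{2\kappa}d,\qquad q=\frac2{1-2\kappa/d}\le\frac2{b-a}.
\]
Theorem \ref{thm:uniform} thus gives $c_{d,a,b}\ge\kappa(b-a)^3\ve/(2000\,d)$, and we only have to bound $\ve$ from below. From $q^2-4=16\kappa(d-\kappa)/(d-2\kappa)^2$ and $2\sqrt\La=d-2\kappa-2b$ we obtain
\[
 1-\ve=\frac\La{\La_{FS}}=R_d:=\kappa\left(1+\frac{b-a}{d-1}\right)\left(1-\frac{2b}{d-2\kappa}\right)^2.
\]
If $b\ge0$, the last bracket lies in $(0,1]$, so $R_d\le\kappa(1+b-a)=1-(b-a)^2$. If $b<0$, then $R_d$ decreases to $\kappa<1$ as $d$ increases. In that case let $d_0$ be the least integer $d\ge2$ with $R_d<1$. The dimensions allowed in the theorem are exactly those with $d\ge d_0$, and they satisfy $R_d\le R_{d_0}$. The theorem therefore holds with
\begin{equation}\label{eq:beta}
 \beta_{a,b}:=\frac{(1+a-b)(b-a)^3}{2000}\times
 \begin{cases}(b-a)^2,&b\ge0,\\ 1-R_{d_0},&b<0.\end{cases}
\end{equation}
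This number is positive and depends only on $a$ and $b$.
\end{proof}

\section{The critical case and the upper bound}\label{sec:critical}

\begin{proof}[Proof of Corollary \ref{cor:critical}]
For $b=a$ we have $(q-2)/q=2/d$, $q\le6$ and $\La_{FS}=a_c^2$. Hence
\[
 \ve=1-(1-a/a_c)^2\ge a/a_c\ge2a/d,
\]
and \eqref{eq:uniform} gives $c_{d,a,a}\ge4a/(500\cdot6^3d^2)=a/(27000\,d^2)$.
\end{proof}

We close by checking the upper bound $c_{d,a,b}\le4\ve(q-2)/q$ stated in the introduction, which was not used above. The second variation in a radial direction gives the known estimate
\[
 c_{d,a,b}\le\frac{2(q-2)}{3q-4}\le\frac{2(q-2)}q
\]
for all non-degenerate parameters \cite{WW24,LW}. This settles the case $\ve\ge1/2$.

For $\ve\le1/2$, take the Felli--Schneider mode $\varphi:=V^{q/2}\om_1$. By \eqref{eq:V}, it satisfies
\[
 -\pa_t^2\varphi+\frac{q^2}4\varphi=(q-1)SV^{q-2}\varphi,\qquad\text{where}\quad\frac{q^2}4=1+\frac{d-1}{\La_{FS}}.
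\]
Since $\varphi$ has zero spherical mean, as $\delta\to0$ we have
\[
 D(V+\delta\varphi)=\delta^2\Bigl(E(\varphi)-(q-1)S\int_\CR V^{q-2}\varphi^2\Bigr)+o(\delta^2)=\delta^2\ve\,\frac{d-1}\La\nm\varphi_2^2+o(\delta^2).
\]
By \eqref{eq:pythagoras},
\[
 \dist(V+\delta\varphi,\MR)^2=\delta^2E(\varphi)\ge\delta^2\Bigl(1+\frac{d-1}\La\Bigr)\nm\varphi_2^2.
\]
It follows that
\[
 c_{d,a,b}\le\ve\,\frac{d-1}{d-1+\La}=\ve\,\frac{q^2-4}{q^2-4\ve}\le\ve\,\frac{q^2-4}{q^2-2}\le4\ve\,\frac{q-2}q .
\]

\end{document}
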